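\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of rapid mixing for edge-colourings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delcourt, Heinrich and Perarnau proved that the Glauber dynamics for
$k$-edge-colourings of an $n$-vertex tree of maximum degree $\Delta\ge3$ mixes
in time $n^C$ whenever $k\ge\Delta+1$, where $C$ is an absolute constant.
We give a short elementary proof, based on one identity for conditional
expectations, used twice. It also lowers the exponent from $60$ to $4+o(1)$.
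The mixing time is $O(\Delta n^3\log\Delta)$, and the relaxation time is
$O(\Delta n^2)=O(n^3)$, which is best possible as a function of $n$.
\end{abstract}

\section{Introduction}

Let $T$ be a tree with $n$ vertices, $m=n-1$ edges and maximum degree $\Delta$.
Let $\Omega$ be the set of its proper edge-colourings with colours
$1,\dots,k$. For $\sigma\in\Omega$, let $\sigma^{e,c}$ be $\sigma$ with the edge
$e$ recoloured $c$ if the result is proper, and $\sigma$ otherwise. The
\emph{Glauber dynamics} picks an edge $e$ and a colour $c$ uniformly at random
and moves from $\sigma$ to $\sigma^{e,c}$. Its transition matrix is symmetric,
so the uniform distribution is stationary. The mixing time $\tmix$ is the number
of steps needed, from the worst start, to come within total variation distance
$1/4$ of uniform. The relaxation time $\trel$ is the inverse of the spectral gap.

\begin{theorem}\label{thm:main}
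If $\Delta\ge3$ and $k\ge\Delta+1$, then
\[
\trel\le 48(\Delta+1)m^2
\qquad\text{and}\qquad
\tmix\le 48(\Delta+1)\,n^3\ln(16\Delta)\le n^8 .
\]
\end{theorem}

The range of $k$ is best possible: when $k=\Delta$, the edges at a vertex of
degree $\Delta$ never change colour.

\paragraph{Previous results.}
The bound $\tmix\le n^C$, with $C$ independent of $\Delta$ and $k$, is the main
theorem of Delcourt, Heinrich and Perarnau~\cite{DHP}, who note that their $C$
can be bounded by $60$. Their proof builds on work of Lucier and
Molloy~\cite{LM}. It reduces to regular trees by a monotonicity result, splits
the tree recursively while controlling the boundary of each piece, and compares
several block dynamics. It then analyses list-colourings of one clique, and of
two cliques sharing a vertex, by weighted canonical paths and multicommodity
flows.

To our knowledge, that is the only previous proof of the full statement. Later
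work gives sharper bounds in restricted settings. For $k\ge\Delta+2$, Carlson,
Chen, Feng and Vigoda~\cite{CCFV} proved $\trel=O_{\Delta,k}(n)$, and
Wang~\cite{Wang} proved $\tmix=O_\Delta(n\log n)$. The constants depend on
$\Delta$, and for $k=\Delta+1$ the corresponding results concern a different
chain, which updates two edges at once. For the Glauber dynamics with
$k=\Delta+1$, the paper~\cite{CCFV} bounds $\trel$ with exponent
$1+O(1/\log\Delta)$ on complete regular trees. Results for chordal
graphs~\cite{Hei} and for general line graphs~\cite{WZZ} need more colours than
the maximum degree of the line graph, which can be $2\Delta-2$.

\paragraph{What is new.}
The main contribution is the proof. It works directly on the given tree and
bounds $\trel$ for all $k\ge\Delta+1$ at once. It needs no tree splitting,
block dynamics, list-colourings, canonical paths or comparison theorems. The
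only results quoted are the textbook bounds on mixing time in terms of the
spectral gap and of a coupling.

The explicit bounds in Theorem~\ref{thm:main} also appear to be new.
Section~\ref{sec:extra}, which is not needed for the theorem, shows that
$\trel=O(n^3)$ is sharp. It also extends the exponent $1+O(1/\log\Delta)$ from
complete regular trees to all trees.

\paragraph{The idea.}
Root the tree, and let $e=uv$ be an edge with $u$ the parent of $v$. Suppose
that we want to change the colour of $e$ from $a$ to a colour $b$ missing at
$u$, and that we may alter anything below $e$. At most one edge $g$ at $v$ has
colour $b$. If there is one, we move $g$ to a colour missing at $v$, recolour
$e$, and then move $g$ to $a$. So a move at $e$ costs one Glauber step and at
most two moves of the same kind one level down. In a random colouring, a given
$g$ is involved with probability $1/(k-1)$. Since $2/(k-1)\le1$, the costs add
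up along the tree instead of multiplying. We apply this reasoning to conditional
expectations, so no recolouring sequence has to be constructed.

Decomposing the variance from the root downwards is standard for spin systems on
trees; see~\cite{MSW}. The quantity $N_e$ below is close to the one controlled
by ``root-tensorization'' in~\cite{CCFV}, where a recursion down the tree is
also used. Our spare colours play the role of the auxiliary vertex in the clique
analysis of~\cite{DHP}.

\section{The relaxation time}\label{sec:rel}

All colourings are proper. Let $\sigma$ be uniform on $\Omega$, and write
$\|Y\|=(\E Y^2)^{1/2}$. Fix $f:\Omega\to\mathbb R$, and write $f$ also for the
random variable $f(\sigma)$. The Dirichlet form of the dynamics is
\[
\cE(f)=\frac1{2m}\sum_e D_e^2,
\qquad\text{where}\quad
D_e=\Big(\frac1k\sum_{c=1}^k\big\|f(\sigma)-f(\sigma^{e,c})\big\|^2\Big)^{1/2}.
\]
The relaxation time is the least constant such that $\Var f\le\trel\,\cE(f)$
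for all $f$.

Root $T$ at any vertex. When we write an edge as $e=uv$, the \emph{top} end $u$
is the parent of the \emph{bottom} end $v$. The \emph{children} of $e$ are the
edges with top end $v$. A colour is \emph{missing} at $v$ if $\sigma$ gives it
to no edge at $v$. There are always exactly $s_v=k-\deg v\ge1$ such colours.
Given $\sigma$, choose independently for each vertex $v$ a \emph{spare colour}
$h_v$, uniformly among the colours missing at $v$.

\paragraph{Growing a colouring.}
A \emph{root subtree} is a subtree of $T$ containing the root, possibly the root
alone. Colour the edges one at a time, so that the coloured edges always form a
root subtree. Each new edge meets the earlier ones only at its top end, where
their colours are distinct. So the number of choices at each step is positive
and does not depend on the earlier choices. Hence
\begin{equation}\label{eq:unif}
\text{for every root subtree $U$, the restriction $\sigma_U$ is a uniform
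colouring of $U$.}
\end{equation}
For a colouring $\eta$ of $U$, conditioning on $\eta$ means conditioning on the
event $\sigma_U=\eta$. We put $F(\eta)=\E[f\mid\eta]$.

\paragraph{The swap at an edge.}
For $e=uv$, let $U_e$ be the root subtree obtained by deleting all proper
descendants of $v$. Let $\xi_e$ be the restriction of $\sigma$ to $U_e$, and let
$\xi'_e$ be $\xi_e$ with $e$ recoloured $h_u$. This is a proper colouring of
$U_e$, because $v$ is a leaf of $U_e$. Define
\[
\nabla_e=F(\xi_e)-F(\xi'_e),\qquad N_e=\|\nabla_e\|.
\]
Thus $N_e$ measures the effect of recolouring $e$ once everything below $e$ has
been averaged out.

All edges at $u$ lie in $U_e$. So by \eqref{eq:unif}, the pair $(\xi_e,h_u)$ is
uniform among all pairs consisting of a colouring of $U_e$ and a colour that it
does not use at $u$. The \emph{swap at $e$},
\[
(\xi_e,h_u)\longmapsto(\xi'_e,\sigma(e)),
\]
is an involution of this set, so it \emph{preserves the law of the pair}. It
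exchanges $\sigma(e)$ with $h_u$, fixes the colours of the other edges of $U_e$,
and changes the sign of $\nabla_e$.

\subsection{The identity}

Let $U$ be a root subtree and $v$ a vertex of $U$. Let $G$ be the set of edges
at $v$ that are not in $U$, and let $r=k-\deg_U v=|G|+s_v$. Let $\eta$ be a
colouring of $U$, and let $c$ be one of the $r$ colours that $\eta$ does not use
at $v$. Apply \eqref{eq:unif} to $U\cup G$. Given $\eta$, the colours on $G$
form a uniform injection into these $r$ colours, so
\begin{equation}\label{eq:prob}
\PP(\sigma(g)=c\mid\eta)=\frac1r\quad(g\in G),
\qquad
\PP(c\text{ missing at }v\mid\eta)=\frac{s_v}r .
\end{equation}
Define the following deterministic functions of $(\eta,c)$:
\[
M(\eta,c)=\E[f\mid\eta,\ c\text{ missing at }v],
\qquad
X_g(\eta,c)=\E[\nabla_g\mid\eta,\ \sigma(g)=c]\quad(g\in G).
\]

\begin{lemma}\label{lem:id}
In this setting,
\begin{align}
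\E[f\mid\eta,\ \sigma(g)=c]&=M(\eta,c)+X_g(\eta,c)
   &&(g\in G),\label{eq:a}\\
F(\eta)&=M(\eta,c)+\frac1r\sum_{g\in G}X_g(\eta,c),\label{eq:b}\\
X_g(\eta,c)^2&\le\frac r2\,\E[\nabla_g^2\mid\eta]
   &&(g\in G).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Each $g\in G$ has top end $v$. Also $U\subseteq U_g$ and $g\notin U$, so the
swap at $g$ does not change $\sigma_U$. Therefore
\[
\E[F(\xi'_g)\mid\eta,\ \sigma(g)=c]
=\E[F(\xi_g)\mid\eta,\ h_v=c]
=\E[F(\xi_g)\mid\eta,\ c\text{ missing at }v]
=M(\eta,c).
\]
The first equality is the swap. The second holds because
$\PP(h_v=c\mid\sigma)$ is the constant $1/s_v$ when $c$ is missing at $v$, and
is $0$ otherwise. The third is the tower property, since the conditioning event
is determined by $\xi_g$. The tower property also gives
$\E[F(\xi_g)\mid\eta,\ \sigma(g)=c]=\E[f\mid\eta,\ \sigma(g)=c]$. Subtracting
proves \eqref{eq:a}.

Given $\eta$, the colour $c$ is either missing at $v$ or on exactly one edge of
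$G$. Averaging over these cases, using \eqref{eq:prob} and \eqref{eq:a}, proves
\eqref{eq:b}.

Finally, Jensen's inequality, \eqref{eq:prob} and the swap give
\[
X_g(\eta,c)^2
\le r\,\E[\nabla_g^2\mathbf 1_{\{\sigma(g)=c\}}\mid\eta]
= r\,\E[\nabla_g^2\mathbf 1_{\{h_v=c\}}\mid\eta].
\]
The events $\sigma(g)=c$ and $h_v=c$ are disjoint, so averaging the last two
expressions proves \eqref{eq:c}.
\end{proof}

\subsection{Using the identity at the top end of an edge}

\begin{lemma}\label{lem:var}
$\Var f\le4\sum_eN_e^2$.
\end{lemma}

\begin{proof}
Go through the vertices in breadth-first order. At each vertex $v$, reveal the
colours of the edges $e$ with top end $v$ one at a time, in nonincreasing order
of $N_e$. The successive conditional expectations of $f$ form a martingale, and
$\Var f$ is the sum of the squared norms of its increments. It suffices to show
that the increment at $e$ has norm at most $2N_e$.

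Apply Lemma~\ref{lem:id} with $U$ the root subtree revealed before $e$, and with
$v$ the top end of $e$. Then $e\in G$, and $N_g\le N_e$ for all $g\in G$. By
\eqref{eq:a} and \eqref{eq:b}, the increment at $e$ is
\[
X_e(\sigma_U,\sigma(e))-\frac1r\sum_{g\in G}X_g(\sigma_U,\sigma(e)).
\]
For each $g\in G$, the pairs $(\sigma_U,\sigma(e))$ and $(\sigma_U,\sigma(g))$
have the same law, by \eqref{eq:prob}. Hence
\[
\|X_g(\sigma_U,\sigma(e))\|
=\big\|\E[\nabla_g\mid\sigma_U,\sigma(g)]\big\|\le N_g\le N_e .
\]
Since $|G|<r$, the triangle inequality finishes the proof.
\end{proof}

\subsection{Using the identity at the bottom end of an edge}

Put $\theta=2/(k-1)$, and for $e=uv$ put $w_e=(\Delta+1)\deg v$.

\begin{lemma}\label{lem:rec}
For every edge $e$,
\[
N_e\le\sqrt{w_e}\,D_e+\sqrt\theta\sum_{g\text{ child of }e}N_g .
\]
\end{lemma}

\begin{proof}
Let $e=uv$, and apply Lemma~\ref{lem:id} with $U=U_e$ and the vertex $v$. Now
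$G$ is the set of children of $e$, and $r=k-1$. Write $\xi=\xi_e$,
$\xi'=\xi'_e$, $a=\sigma(e)$ and $b=h_u$. As $a\ne b$, we may use \eqref{eq:b}
at both $(\xi,b)$ and $(\xi',a)$. This gives
\begin{equation}\label{eq:split}
\nabla_e=\big[M(\xi,b)-M(\xi',a)\big]
+\frac1r\sum_{g\in G}\big[X_g(\xi,b)-X_g(\xi',a)\big].
\end{equation}
The bound \eqref{eq:c} does not depend on $c$, so
$\|X_g(\xi,b)\|\le\sqrt{r/2}\,N_g$. By the swap at $e$, the variable
$X_g(\xi',a)$ has the same norm. So the second term of \eqref{eq:split} has norm
at most
\[
\frac2r\sqrt{\frac r2}\,\sum_{g\in G}N_g=\sqrt\theta\sum_{g\in G}N_g .
\]

For the first term, fix a value $(\eta,c)$ of $(\xi,b)$, and let $(\eta',c')$ be
its image under the swap. The map $\sigma\mapsto\sigma^{e,c}$ is a bijection
from the colourings of $T$ that extend $\eta$ and miss $c$ at $v$ to those that
extend $\eta'$ and miss $c'$ at $v$. Hence
\[
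M(\eta,c)-M(\eta',c')
=\E[f(\sigma)-f(\sigma^{e,c})\mid\eta,\ c\text{ missing at }v].
\]
By Jensen's inequality and \eqref{eq:prob}, the square of this is at most
$(r/s_v)\,\E[(f(\sigma)-f(\sigma^{e,c}))^2\mid\eta]$. Given $\xi=\eta$, each
possible value $c$ of $b$ has probability $1/s_u$. Averaging over $(\eta,c)$, we
get
\[
\|M(\xi,b)-M(\xi',a)\|^2
\le\frac r{s_us_v}\sum_{c=1}^k\big\|f(\sigma)-f(\sigma^{e,c})\big\|^2
=\frac k{s_u}\cdot\frac{k-1}{s_v}\,D_e^2 .
\]
This is at most $w_eD_e^2$, because $k/s_u=1+(\deg u)/s_u\le\Delta+1$ and
$(k-1)/s_v=1+(\deg v-1)/s_v\le\deg v$.
\end{proof}

\subsection{Summing over the tree}

Write $g\preceq e$ if $g$ is $e$ or a descendant of $e$, and let $d(e,g)$ be the
number of generations between them. Iterating Lemma~\ref{lem:rec} down to the
leaves gives
\begin{equation}\label{eq:unroll}
N_e\le\sum_{g\preceq e}\theta^{d(e,g)/2}\sqrt{w_g}\,D_g .
\end{equation}
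By Cauchy--Schwarz,
$N_e^2\le 2m\,\cE(f)\sum_{g\preceq e}\theta^{d(e,g)}w_g$. Each edge $g$ has at
most one ancestor at each distance, so Lemma~\ref{lem:var} yields
\begin{equation}\label{eq:final}
\Var f\le 8m\Big(\sum_{j=0}^{m-1}\theta^j\Big)\Big(\sum_gw_g\Big)\cE(f).
\end{equation}
Since $k\ge4$, we have $\theta\le2/3$, and the first sum is at most $3$. Each
vertex is the bottom end of at most one edge, so the second sum is at most
$2m(\Delta+1)$. Thus
\[
\Var f\le48(\Delta+1)m^2\,\cE(f).
\]
This proves the bound on $\trel$ in Theorem~\ref{thm:main}. It also shows that
the chain is irreducible, since $\cE(f)=0$ forces $f$ to be constant.

\section{The mixing time}

The remaining steps are routine. An irreducible reversible chain with
nonnegative eigenvalues and smallest stationary probability $\pi_{\min}$
satisfies $\tmix\le\lceil\trel\ln(4/\pi_{\min})\rceil$; see
\cite[Theorem~12.4]{LP}.

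Our chain has nonnegative eigenvalues. Indeed, its matrix is the average over
$e$ of the matrices for updating $e$. Each of these is block diagonal, with one
block for each class of colourings that agree off $e$. A block of size $j\le k$
equals $(1-j/k)I+J/k$, where $J$ is the all-ones matrix, and so is positive
semidefinite.

If $k\le16\Delta$, then $4/\pi_{\min}\le4k^m\le(16\Delta)^n$, and therefore
\[
\tmix\le\big\lceil48(\Delta+1)m^2n\ln(16\Delta)\big\rceil
\le48(\Delta+1)\,n^3\ln(16\Delta).
\]

If $k>16\Delta$, we avoid the factor $\ln k$ by a crude form of the usual
coupling argument~\cite{Jer}. Run two copies of the chain with the same choices
$(e,c)$, and suppose that they currently disagree on $Z$ edges. Each edge meets
fewer than $2\Delta$ others. A disagreement at $e$ is removed whenever $c$
appears next to $e$ in neither copy, so at least $(k-4\Delta)Z$ choices decrease
$Z$ by one. A disagreement is created at $e$ only if $c$ is one of the two
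colours of a disagreeing edge next to $e$, so at most $4\Delta Z$ choices
increase $Z$ by one. The expected number of disagreements after the step is thus
at most
\[
\Big(1-\frac{k-8\Delta}{mk}\Big)Z\le\Big(1-\frac1{2m}\Big)Z .
\]
After $t$ steps the copies differ with probability at most $m\exp(-t/(2m))$. By
the coupling inequality, $\tmix\le\lceil2m\ln(4m)\rceil$, which is below the
claimed bound.

Finally, $4\le\Delta+1\le n$, and $48\ln(16n)\le n^4$ for $n\ge4$. So
$48(\Delta+1)n^3\ln(16\Delta)\le n^8$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Complements}\label{sec:extra}

\paragraph{The order $n^3$ is attained.}
The following example is of the kind used for the lower bound in~\cite{CCFV}.
Let $T$ consist of an edge $e=uv$ with $\Delta-1$ leaves attached to each end,
so that $n=2\Delta$. Let $k=\Delta+1$, and let $f$ be the indicator of
$\sigma(e)=1$. Then $\Var f=\Delta/k^2$.

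Given $\sigma(e)=1$, the colours missing at $u$ and at $v$ are independent and
uniform among $\Delta$ colours. The edge $e$ can change only if they coincide,
and then only to that colour. Hence
$\cE(f)=\frac1k\cdot\frac1\Delta\cdot\frac1{mk}$, and
$\trel\ge\Delta^2m=n^2(n-1)/4$.

\paragraph{Paths.}
In Section~\ref{sec:rel}, the assumption $\Delta\ge3$ was used only to get
$\theta\le2/3$. For $\Delta=2$ and $k=3$ we have $\theta=1$, and
\eqref{eq:final} gives $\trel\le48m^3$. For comparison, the mixing time in this
case is $\Theta(n^3\log n)$~\cite{DGJ}.

\paragraph{Small degrees.}
When $\Delta$ is small compared with $n$, it pays to sum \eqref{eq:unroll} one
generation at a time.

\begin{corollary}
For every tree with $\Delta\ge3$ and every $k\ge\Delta+1$,
\[
\trel=O(\Delta^2n^{1+\alpha}),
\qquad\text{where}\quad
\alpha=\frac{\ln(2-2/\Delta)}{\ln(\Delta-1)}=O\Big(\frac1{\log\Delta}\Big),
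\]
and the implied constants are absolute.
\end{corollary}

\begin{proof}
Let $S_j(e)$ be the set of edges $g\preceq e$ with $d(e,g)=j$. For fixed $j$
these sets are disjoint, and each has size at most
$L_j=\min\{(\Delta-1)^j,m\}$. By Cauchy--Schwarz,
\[
\sum_e\Big(\sum_{g\in S_j(e)}D_g\Big)^2\le L_j\cdot2m\,\cE(f).
\]
Since $w_g\le\Delta(\Delta+1)$, inequality \eqref{eq:unroll} and the triangle
inequality in $\ell^2$ give
\[
\Big(\sum_eN_e^2\Big)^{1/2}
\le\big(2\Delta(\Delta+1)\,m\,\cE(f)\big)^{1/2}\sum_{j\ge0}(\theta^jL_j)^{1/2}.
\]
Let $x=\ln m/\ln(\Delta-1)$, so that $(\Delta-1)^x=m$ and
$(2-2/\Delta)^x=m^\alpha$. As $\theta\le2/\Delta$, we have
$\theta^jL_j\le m^\alpha(2-2/\Delta)^{j-x}$ for $j\le x$, and
$\theta^jL_j\le m^\alpha(2/\Delta)^{j-x}$ for $j\ge x$. In both cases
$\theta^jL_j\le m^\alpha(3/4)^{|j-x|}$. The sum over $j$ is therefore
$O(m^{\alpha/2})$, and Lemma~\ref{lem:var} completes the proof.
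\end{proof}

\end{document}
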